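\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Ep}{{\mathrm{E}}}
\newcommand{\En}{{\mathbb{E}_n}}
\newcommand{\Pn}{\mathbb{P}_n}
\renewcommand{\Pr}{{\mathrm{P}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Post-Selection Inference on Average Treatment Effects]{A Short Proof of Uniform Post-Selection Inference on Average Treatment Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary, self-contained proof of the theorems of Belloni, Chernozhukov and Hansen (arXiv:1305.6099) on uniform inference for the average treatment effect and the effect on the treated. The estimator is unchanged and the hypotheses are slightly weaker. A bound on the length of a projected noise vector takes the place of empirical process theory.
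\end{abstract}

\maketitle

\section{Intuition for the Role of Projections}

The main idea is already visible when the propensity score $m(z_i)=\Pr(d_i=1\mid z_i)$ is known. Write $\En$ for the sample average. Suppose that the mean of $g(1,z_i)=\Ep[y_i\mid d_i=1,z_i]$ is estimated by
$$
\En\Big[x_i'\hat\beta+\frac{d_i(y_i-x_i'\hat\beta)}{m(z_i)}\Big],
$$
where $x_i$ is a vector of $p$ transformations of $z_i$ and $\hat\beta$ has at most $k$ non-zero entries. The cost of using $x_i'\hat\beta$ instead of $g(1,z_i)$ is exactly
\begin{equation}\label{eq:toy}
\En[\epsilon_iu_i],\qquad \epsilon_i=1-\frac{d_i}{m(z_i)},\qquad u_i=x_i'\hat\beta-g(1,z_i).
\end{equation}
The noise $\epsilon_i$ is centered given $z_i$. The difficulty is that $u_i$ depends on it, because $\hat\beta$ comes from the same sample.

Hold $z_1,\dots,z_n$ fixed and regard the true function as one more regressor. Then the vector $u\in\mathbb{R}^n$, approximation error included, lies in the span of that regressor and $k$ columns of the design. There are at most $p^k$ such subspaces, and none of them depends on the noise. Hence $|\epsilon'u|\leq\|\Pi\epsilon\|\,\|u\|$, where $\Pi$ projects on one of them, and all of these projections of $\epsilon$ have length of order at most $\sqrt{k\log p}$. If $k\log p=O(\sqrt n)$ and the in-sample error is $o(n^{-1/4})$, then (\ref{eq:toy}) is $o(n^{-1/2})$, however the controls were selected.

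An estimated propensity score enters nonlinearly, but its index is linear. We therefore regard the true index $\Lambda^{-1}(m(z_i))$, where $\Lambda$ is the link, as an extra regressor too. A Taylor expansion at each observation then gives two terms of the form (\ref{eq:toy}) and a remainder that is quadratic in the errors. Section 2 carries this out.

The proof of Belloni, Chernozhukov and Hansen (2013), hereafter BCH, runs differently. It places the estimators in deterministic function classes, separates a population bias from an empirical process, bounds the entropy of the classes by VC theory, and imports a self-normalized maximal inequality. Later full-sample results, such as those of Belloni, Chernozhukov, Fern\'andez-Val and Hansen (2017) and Chen and Chiang (2026), also rest on entropy bounds and maximal inequalities. Cross-fitting (Chernozhukov et al., 2018) avoids these tools by changing the estimator. Chen, Syrgkanis and Austern (2022) avoid them by assuming leave-one-out stability, which BCH do not assume.

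The closest arguments are those of Farrell (2015) and Tan (2020), and the in-sample expansion is taken from them. Farrell's general theorem has the negligibility of (\ref{eq:toy}) among its hypotheses.\footnote{See condition (iii) of Theorem 1 in the corrected version of 2018.} Tan linearizes in the propensity index, as we do, and controls the linear terms through $\ell_1$ rates for specific Lasso estimators. The $\ell_1$ bounds assumed by BCH are too weak for that route: in the notation below, they give order $\delta_n\sqrt{\log p}$, which need not vanish. The projection bound is also a known tool. A union bound over supports is standard in the analysis of best subset regression (Rigollet and H\"utter, 2023, Theorem 2.6), and the Gaussian integration in our proof of it is that of Hsu, Kakade and Zhang (2012). Projections on selected controls appear as well in the analysis of the partially linear model by Belloni, Chernozhukov and Hansen (2014). What this note adds is the reduction of the heterogeneous-effects theorems, under their original conditions, to that one bound.

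\section{Inference on Heterogeneous Treatment Effects}

\subsection{Model and Results}
The data $(y_i,d_i,z_i)_{i=1}^n$ are i.i.d.\ under $\Pr$, with $d_i\in\{0,1\}$ and
\begin{align}
y_i&=g(d_i,z_i)+\zeta_i, & \Ep[\zeta_i\mid d_i,z_i]&=0,\label{eq:y}\\
d_i&=m(z_i)+v_i, & \Ep[v_i\mid z_i]&=0.\label{eq:d}
\end{align}
Let $x_i=P(z_i)\in\mathbb{R}^p$ be the controls and put $\tilde x_i=(d_ix_i',(1-d_i)x_i')'$. The link $\Lambda$ is either $\Lambda(t)=t$ or $\Lambda(t)=e^t/(1+e^t)$. Non-random coefficients $\beta_{g0}=(\beta_{g0,1}',\beta_{g0,0}')'$ and $\beta_{m0}$ define the approximation errors
$$
r_{gi}=g(d_i,z_i)-\tilde x_i'\beta_{g0},\qquad r_{mi}=m(z_i)-\Lambda(x_i'\beta_{m0}).
$$
Estimators $\hat\beta_g=(\hat\beta_{g,1}',\hat\beta_{g,0}')'$ and $\hat\beta_m$ give the fits $\hat g(a,z_i)=x_i'\hat\beta_{g,a}$, $a=0,1$, and $\hat m(z_i)=\Lambda(x_i'\hat\beta_m)$. They may be post-Lasso estimators or any other functions of the full sample that satisfy the condition below.

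We write $\|\cdot\|_{\Pr,q}$ for the $L^q(\Pr)$ norm, $\|w_i\|_{\Pn,2}=(\En[w_i^2])^{1/2}$, and $\|\beta\|_0$ for the number of non-zero entries of $\beta$. Fix constants $C,c>0$ and $0<c'<1/2$, and positive sequences $\delta_n\searrow0$ and $\Delta_n\searrow0$. All other quantities may change with $n$.

\medskip
\textbf{Condition HTE} ($\Pr$). \textit{Equations (\ref{eq:y})--(\ref{eq:d}) hold, together with the following.}

\textit{(i) $\|r_{gi}\|_{\Pr,2}\vee\|r_{mi}\|_{\Pr,2}\leq\delta_nn^{-1/4}$ and $\|r_{mi}\|_{\Pr,\infty}\leq\delta_n$.}

\textit{(ii) On an event $\mathcal E$ of probability at least $1-\Delta_n$, each of $\hat\beta_g,\hat\beta_m,\beta_{g0},\beta_{m0}$ has at most $Cs$ non-zero entries,
\begin{gather*}
\|\tilde x_i'(\hat\beta_g-\beta_{g0})\|_{\Pn,2}\vee\|x_i'(\hat\beta_m-\beta_{m0})\|_{\Pn,2}\leq\delta_nn^{-1/4},\\
K_n\|\hat\beta_m-\beta_{m0}\|_1\leq\delta_n,
\end{gather*}
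and, for every $b\in\mathbb{R}^{2p}$ with $\|b\|_0\leq2Cs$,}
\begin{equation}\label{eq:equiv}
(1-\delta_n)\|\tilde x_i'b\|_{\Pr,2}\leq\|\tilde x_i'b\|_{\Pn,2}\leq(1+\delta_n)\|\tilde x_i'b\|_{\Pr,2}.
\end{equation}

\textit{(iii) Almost surely, $\max_j|x_{ij}|\leq K_n$, $|g(d_i,z_i)|\leq C$, $|y_i|\leq C$ and $c'\leq m(z_i)\leq1-c'$. Also $\|\zeta_i^2\|_{\Pr,2}\geq c$.}

\textit{(iv) $(s\log(p\vee n))^2/n\leq\delta_n$.}
\medskip

This is the condition of the same name in BCH, less two requirements that we do not need: $\|r_{gi}\|_{\Pr,\infty}\leq\delta_n$ and $K_n\|\hat\beta_g-\beta_{g0}\|_1\leq\delta_n$.\footnote{The second is used in the proof in BCH, although the printed condition repeats the bound for $\hat\beta_m$ in its place. The results here cover both readings.} Let $\mathbf P_n$ be the set of all $\Pr$ that satisfy Condition HTE at sample size $n$.

The average treatment effect is $\alpha_0=\Ep[g(1,z_i)-g(0,z_i)]$. Its efficient score (Robins, Rotnitzky and Zhao, 1994; Hahn, 1998) is
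$$
\varphi(\alpha,y,d,g_0,g_1,m)=\alpha-\frac{d(y-g_1)}{m}+\frac{(1-d)(y-g_0)}{1-m}-(g_1-g_0).
$$
Let $\varphi_i(\alpha)$ be its value at $(y_i,d_i,g(0,z_i),g(1,z_i),m(z_i))$, and let $\hat\varphi_i(\alpha)$ be its value with $\hat g,\hat m$ in place of $g,m$. The estimator $\check\alpha$ solves $\En[\hat\varphi_i(\check\alpha)]=0$.

\begin{theorem}[\textbf{Uniform Inference on the ATE}]\label{thm:ate}
Let $\sigma_n^2=\Ep[\varphi_i(\alpha_0)^2]$, and let $\hat\sigma_n^2$ be either $\En[\hat\varphi_i(\alpha_0)^2]$ or $\En[\hat\varphi_i(\check\alpha)^2]$. (1) Along every sequence $\Pr_n\in\mathbf P_n$,
$$
\sigma_n^{-1}\sqrt n(\check\alpha-\alpha_0)\rightsquigarrow N(0,1).
$$
(2) The same limit obtains with $\hat\sigma_n$ in place of $\sigma_n$. (3) For each $\xi\in(0,1)$,
$$
\lim_{n\to\infty}\sup_{\Pr\in\mathbf P_n}\Big|\Pr\Big(\alpha_0\in[\check\alpha\pm\Phi^{-1}(1-\xi/2)\hat\sigma_n/\sqrt n]\Big)-(1-\xi)\Big|=0.
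$$
\end{theorem}

The effect on the treated is $\gamma_0=\Ep[g(1,z_i)-g(0,z_i)\mid d_i=1]$. With $\mu=\Ep[d_i]$, its score is
$$
\tilde\varphi(\gamma,y,d,g_0,g_1,m,\mu)=\frac{d(y-g_1)}{\mu}-\frac{m(1-d)(y-g_0)}{(1-m)\mu}+\frac{d(g_1-g_0)}{\mu}-\gamma\frac d\mu .
$$
Define $\tilde\varphi_i(\gamma,\mu)$ and $\hat{\tilde\varphi}_i(\gamma,\mu)$ as before. The estimator $\check\gamma$ solves $\En[\hat{\tilde\varphi}_i(\check\gamma,\hat\mu)]=0$, where $\hat\mu=\En[d_i]$.\footnote{If a denominator vanishes, the estimators may be defined arbitrarily. The proof shows that this has probability tending to zero.}

\begin{theorem}[\textbf{Uniform Inference on the ATT}]\label{thm:att}
Let $\sigma_n^2=\Ep[\tilde\varphi_i(\gamma_0,\mu)^2]$, and let $\hat\sigma_n^2$ be either $\En[\hat{\tilde\varphi}_i(\gamma_0,\mu)^2]$ or $\En[\hat{\tilde\varphi}_i(\check\gamma,\hat\mu)^2]$. Then claims (1)--(3) of Theorem \ref{thm:ate} hold with $(\check\gamma,\gamma_0)$ in place of $(\check\alpha,\alpha_0)$.
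\end{theorem}

With the first choice of $\hat\sigma_n$, these are Theorems 1 and 2 of BCH. The second choice can be computed from the data. The split-sample theorem of BCH concerns a different model and is not treated here.

\subsection{Proof of Theorems \ref{thm:ate} and \ref{thm:att}}
The one tool is the following lemma, which is proved in Section 3.

\begin{lemma}[Noise Against Sparse Fits]\label{lem}
Let $(z_i,\epsilon_i)_{i=1}^n$ be i.i.d., with $\Ep[\epsilon_i\mid z_i]=0$ and $|\epsilon_i|\leq B$. Let $h$ be a fixed real measurable function, $0\leq k\leq p$ an integer, and $t>0$. With probability at least $1-e^{-t}$, simultaneously for all $\beta$ with $\|\beta\|_0\leq k$,
$$
\sqrt n\,\big|\En[\epsilon_i(x_i'\beta-h(z_i))]\big|\leq2B\sqrt{k\log p+k+1+t}\ \|x_i'\beta-h(z_i)\|_{\Pn,2}.
$$
\end{lemma}

Fix a sequence $\Pr=\Pr_n\in\mathbf P_n$, and take $n\geq3$ so large that $\delta_n\leq c'/4$. Constants hidden in $\lesssim$ depend only on $C,c,c'$. By (iii), almost surely $|\zeta_i|\leq2C$ and $|g(a,z_i)|\leq C$ for both $a=0,1$.

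Put $\theta_i=\Lambda^{-1}(m(z_i))$ and $\hat\theta_i=x_i'\hat\beta_m$. Put $q_1=1/\Lambda$ and $q_0=1/(1-\Lambda)$. For $a\in\{0,1\}$ define
$$
d_{ai}=1\{d_i=a\},\qquad f_{ai}=g(a,z_i)+d_{ai}\,(y_i-g(a,z_i))\,q_a(\theta_i),
$$
and define $\hat f_{ai}$ by the same formula with $\hat g$ and $\hat\theta_i$. Both scores are built from these variables:
\begin{equation}\label{eq:scores}
\varphi_i(\alpha)=\alpha-f_{1i}+f_{0i},\qquad \tilde\varphi_i(\gamma,\mu)=(y_i-f_{0i}-\gamma d_i)/\mu,
\end{equation}
and likewise with hats. In Steps 1 and 2 we fix $a$ and work with the errors
$$
u_i=x_i'\hat\beta_{g,a}-g(a,z_i),\qquad e_i=x_i'\hat\beta_m-\theta_i.
$$

\medskip
Step 1. (Size of the errors.) We show that
\begin{equation}\label{eq:rates}
\|u_i\|_{\Pn,2}+\|e_i\|_{\Pn,2}=O_\Pr(\delta_nn^{-1/4}).
\end{equation}

(a) On $\mathcal E$ we have $|x_i'(\hat\beta_m-\beta_{m0})|\leq\delta_n$, and also $|r_{mi}|\leq\delta_n$. Since $\Lambda$ is 1-Lipschitz, $\Lambda(x_i'\beta_{m0})$ and $\hat m(z_i)$ are within $c'/2$ of $m(z_i)$. Thus $\theta_i$, $x_i'\beta_{m0}$ and $\hat\theta_i$ all lie in the compact interval
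$$
J=\Lambda^{-1}\big([c'/2,\,1-c'/2]\big).
$$
On $J$ we have $\Lambda'\geq c'/4$, so $|e_i|\leq|x_i'(\hat\beta_m-\beta_{m0})|+4|r_{mi}|/c'$. The bound for $e_i$ follows from (i), (ii) and Markov's inequality.

(b) Write $u_i=x_i'b-r_i$, with $b=\hat\beta_{g,a}-\beta_{g0,a}$ and $r_i=g(a,z_i)-x_i'\beta_{g0,a}$. By (iii), every function $w_i$ of $z_i$ satisfies
\begin{equation}\label{eq:overlap}
c'\,\Ep[w_i^2]\leq\Ep[d_{ai}w_i^2].
\end{equation}
Since $d_{ai}r_i=d_{ai}r_{gi}$, this inequality, (i) and Markov's inequality give $\|r_i\|_{\Pn,2}=O_\Pr(\delta_nn^{-1/4})$. On $\mathcal E$ we have $\|b\|_0\leq2Cs$, so (\ref{eq:equiv}) applies to $d_ix_i'b$ and to $(1-d_i)x_i'b$. Use (\ref{eq:equiv}) for both, then (\ref{eq:overlap}), then (\ref{eq:equiv}) again, holding $b$ fixed in the population norms:
$$
\|x_i'b\|_{\Pn,2}\lesssim\|x_i'b\|_{\Pr,2}\lesssim\|d_{ai}x_i'b\|_{\Pr,2}\lesssim\|d_{ai}x_i'b\|_{\Pn,2}.
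$$
The last norm is at most $\|\tilde x_i'(\hat\beta_g-\beta_{g0})\|_{\Pn,2}\leq\delta_nn^{-1/4}$. This proves (\ref{eq:rates}).

\medskip
Step 2. (Main.) We show that
\begin{equation}\label{eq:main}
\sqrt n\,\En[\hat f_{ai}-f_{ai}]=O_\Pr(\delta_n),\qquad \|\hat f_{ai}-f_{ai}\|_{\Pn,2}=O_\Pr(\delta_nn^{-1/4}).
\end{equation}
Since $d_{ai}(y_i-g(a,z_i))=d_{ai}\zeta_i$, we have the identity
$$
\hat f_{ai}-f_{ai}=\underbrace{\big(1-d_{ai}q_a(\theta_i)\big)}_{=:\epsilon_{1i}}u_i+\underbrace{d_{ai}\zeta_iq_a'(\theta_i)}_{=:\epsilon_{2i}}e_i+R_i,
$$
where
$$
R_i=d_{ai}\zeta_i\big[q_a(\hat\theta_i)-q_a(\theta_i)-q_a'(\theta_i)e_i\big]-d_{ai}u_i\big[q_a(\hat\theta_i)-q_a(\theta_i)\big].
$$
The function $q_a$ and its first two derivatives are bounded on $J$. Hence $|\epsilon_{1i}|+|\epsilon_{2i}|\lesssim1$, and on $\mathcal E$ Taylor's theorem gives $|R_i|\lesssim e_i^2+|u_ie_i|$. By (\ref{eq:rates}) and the Cauchy--Schwarz inequality,
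$$
\sqrt n\,\En|R_i|=O_\Pr(\delta_n^2).
$$

Next, $\Ep[\epsilon_{1i}\mid z_i]=0$ by (\ref{eq:d}) and $\Ep[\epsilon_{2i}\mid z_i]=0$ by (\ref{eq:y}). Let $k=\lfloor Cs\rfloor\wedge p$, so that $k\log p+k+1\lesssim\sqrt n$ by (iv). Apply Lemma \ref{lem} once with $h=g(a,\cdot)$ and once with $h=\Lambda^{-1}\circ m$. Its bound is simultaneous in $\beta$, so on $\mathcal E$ it covers $\hat\beta_{g,a}$ and $\hat\beta_m$. Therefore
$$
\sqrt n\,|\En[\epsilon_{1i}u_i]|+\sqrt n\,|\En[\epsilon_{2i}e_i]|=O_\Pr(n^{1/4})\cdot O_\Pr(\delta_nn^{-1/4})=O_\Pr(\delta_n).
$$
This proves the first part of (\ref{eq:main}). On $\mathcal E$, $|e_i|$ is at most the length of $J$, so $|\hat f_{ai}-f_{ai}|\lesssim|u_i|+|e_i|$. The second part now follows from (\ref{eq:rates}).

\medskip
Step 3. (Normality.) For Theorem \ref{thm:ate} let $\psi_i=-\varphi_i(\alpha_0)$, and for Theorem \ref{thm:att} let $\psi_i=\tilde\varphi_i(\gamma_0,\mu)$. Let $\hat\psi_i$ be the same expression with $\hat g,\hat m$. By (\ref{eq:scores}), the estimators satisfy, respectively,
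$$
\check\alpha-\alpha_0=\En[\hat\psi_i],\qquad \check\gamma-\gamma_0=(\mu/\hat\mu)\,\En[\hat\psi_i].
$$
Here $\mu\geq c'$, and $\hat\mu/\mu\to_\Pr1$ by Chebyshev's inequality. By (\ref{eq:scores}) and (\ref{eq:main}),
$$
\sqrt n\,\En[\hat\psi_i]=\sqrt n\,\En[\psi_i]+o_\Pr(1),\qquad \|\hat\psi_i-\psi_i\|_{\Pn,2}=o_\Pr(1).
$$

Write $\psi_i=A_i+W_i\zeta_i$, where in the two cases, with $m_i=m(z_i)$,
\begin{align*}
A_i&=g(1,z_i)-g(0,z_i)-\alpha_0, & W_i&=\frac{d_i}{m_i}-\frac{1-d_i}{1-m_i};\\
A_i&=\frac{d_i}{\mu}\big(g(1,z_i)-g(0,z_i)-\gamma_0\big), & W_i&=\frac{d_i}{\mu}-\frac{(1-d_i)m_i}{(1-m_i)\mu}.
\end{align*}
In both cases $A_i$ and $W_i$ are bounded functions of $(d_i,z_i)$, with $\Ep[A_i]=0$ and $|W_i|\geq c'$. So $\Ep[\psi_i]=0$, $|\psi_i|\lesssim1$, and
$$
\sigma_n^2\geq\Ep[W_i^2\zeta_i^2]\geq(c')^2\,\Ep[\zeta_i^4]/(2C)^2\geq\big(cc'/(2C)\big)^2 .
$$
Lyapunov's central limit theorem gives $\sigma_n^{-1}\sqrt n\,\En[\psi_i]\rightsquigarrow N(0,1)$, and claim (1) follows.

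\medskip
Step 4. (Variance and uniformity.) Chebyshev's inequality gives $\En[\psi_i^2]=\sigma_n^2+o_\Pr(1)$. By the triangle inequality, $\|\hat\psi_i\|_{\Pn,2}=\sigma_n+o_\Pr(1)$, and this norm is the first choice of $\hat\sigma_n$. Passing to the second choice shifts every score by at most $|\check\alpha-\alpha_0|$ or $|\check\gamma-\gamma_0|/\mu$, both of which are $o_\Pr(1)$. For the ATT it also multiplies the scores by $\mu/\hat\mu$. With either choice $\hat\sigma_n/\sigma_n\to_\Pr1$, which gives claim (2).

For claim (3), choose $\Pr_n\in\mathbf P_n$ that attains the supremum to within $1/n$, and apply claim (2) to this sequence. \qed

\section{Deferred Proof: Proof of Lemma \ref{lem}}

Rescale so that $B=1$, and condition on $z_1,\dots,z_n$ throughout. The coordinates of $\epsilon=(\epsilon_i)_{i=1}^n$ are then independent, centered and bounded by $1$. By convexity, $\Ep[e^{\lambda\epsilon_i}]\leq\cosh\lambda\leq e^{\lambda^2/2}$. Hence, with $\|\cdot\|$ the Euclidean norm,
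\begin{equation}\label{eq:subg}
\Ep[e^{w'\epsilon}]\leq e^{\|w\|^2/2}\qquad\text{for all }w\in\mathbb{R}^n.
\end{equation}

For $T\subseteq\{1,\dots,p\}$ with $|T|=k$, let $\Pi_T$ be the orthogonal projection of $\mathbb{R}^n$ on the span of $(h(z_i))_{i=1}^n$ and the columns $(x_{ij})_{i=1}^n$, $j\in T$. It is non-random under the conditioning, and its rank is at most $k+1$. Let $G\sim N(0,I_n)$ be independent of $\epsilon$. Integrating $\exp(G'\Pi_T\epsilon/\sqrt2)$ first over $G$, and then instead first over $\epsilon$ using (\ref{eq:subg}), we obtain
$$
\Ep\big[e^{\|\Pi_T\epsilon\|^2/4}\big]=\Ep\big[e^{G'\Pi_T\epsilon/\sqrt2}\big]\leq\Ep\big[e^{\|\Pi_TG\|^2/4}\big]=2^{\operatorname{rank}(\Pi_T)/2}\leq e^{k+1}.
$$
The second equality holds because $\|\Pi_TG\|^2$ is chi-squared with $\operatorname{rank}(\Pi_T)$ degrees of freedom.

Put $L=k\log p+k+1+t$. There are at most $p^k$ sets $T$, so Markov's inequality and a union bound give
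$$
\Pr\Big(\max_T\|\Pi_T\epsilon\|^2>4L\Big)\leq p^ke^{k+1-L}=e^{-t}.
$$
If $\|\beta\|_0\leq k$, the vector $w=(x_i'\beta-h(z_i))_{i=1}^n$ satisfies $w=\Pi_Tw$ for some $T$. Outside the event above, therefore,
$$
|\epsilon'w|=|(\Pi_T\epsilon)'w|\leq2\sqrt L\,\|w\|.
$$
Dividing by $\sqrt n$ gives the stated inequality. The probability bound does not depend on $z_1,\dots,z_n$, so it also holds unconditionally. \qed

\end{document}
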